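\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fri}{\mathfrak i}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries{Remark}}[section]

\begin{document}

\title[The Kuranishi map and Morse complexes]{The Kuranishi map of a filtered $A_{\infty}$-algebra and Morse complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


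\maketitle

\section{Introduction.}

In the book \cite{FOOO}, Fukaya, Oh, Ohta and Ono attached to a relatively spin Lagrangian submanifold $L$ a filtered $A_\infty$-algebra, defined on a large complex of singular chains. In \cite{Can} they showed that, up to homotopy equivalence, this algebra can be placed on the Morse complex of a function adapted to a triangulation of $L$. The purpose of this note is to derive their theorem from one elementary identity.

Write the operations of a filtered $A_\infty$-algebra as $\fm=d+\fm^+$, where $d$ is the classical differential, and let $1-\Pi=dh+hd$. After the change of coordinates $\phi=\id+h\fm^+$, the operations become
\[
d+\Pi\,\fm^+\wh\phi^{-1}.
\]
This takes two lines to check (Lemma \ref{key}). If $\Pi$ is a projection, its image is now a subalgebra, so there are no $A_\infty$-relations left to prove on it. The same identity, applied to the algebra of paths, produces the homotopy inverse together with the homotopy (Lemma \ref{retract}).

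Let us compare this with earlier arguments. The proof in \cite{Can} has three parts. The tree sums of Kontsevich and Soibelman \cite{KS} are shown to give a structure and a homomorphism by induction on energy and word length. The homomorphism is inverted by the Whitehead theorem of \cite{FOOO}, which rests on obstruction theory. Finally, the chains and the perturbations of the moduli spaces are chosen again so as to fit the gradient flow.

The algebraic part, homotopy transfer, has many other proofs in various settings. Kadeishvili's induction \cite{Kad}, streamlined by Petersen \cite{Pe}, and Fukaya's fixed point method \cite{Fu}, of which Getzler \cite{Ge2} gives a very short account, construct the structure and a homomorphism in one direction. The inverse and the homotopy then need a separate argument. The homological perturbation lemma \cite{GLS}, \cite{HK} gives maps in both directions; see \cite{Ji} for a recent treatment with curvature. There one imposes side conditions, extends the homotopy to the bar complex, and has to prove that the perturbed operators respect the coproduct. Chuang and Lazarev \cite{CL} organize this computation by a bialgebra, and deduce from it an explicit isomorphism which splits off the contractible part. Markl \cite{Ma1} gives recursive formulas for all the data, verified in detail in \cite{Kop}. In the proof below, every structure and homomorphism, including the homotopy, comes from a given one by conjugation, restriction or composition. No relation is verified by induction, and the only equation to be solved is solved by a geometric series.

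The ingredients have a history. The map $\phi$ is the formal version of Kuranishi's map \cite{Ku}, and inverting it on the image of $\Pi$ amounts to the fixed point equation of \cite{Fu}, \cite{Ge2}. The closest use of such a map as a change of coordinates that we know is the splitting of acyclic fibrations by Rogers \cite{Ro} and Milham and Rogers \cite[Proposition 5.2]{MR}; see also \cite{LH}. In that situation the smaller algebra and the homomorphism onto it are given in advance. That a chain homotopy extends to an $A_\infty$-homotopy is known by induction, see \cite{Ma1}, \cite{Ma2}, and Kuranishi's method was applied to Maurer--Cartan elements over a simplex in \cite{Ge1}, \cite{KW}. Our contribution is the observation that Lemma \ref{key}, used twice, gives the whole homotopy equivalence.

In section 5 we obtain Theorem 5.1 of \cite{Can}, with no restriction on the Morse function.

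\smallskip

\noindent
{\bf Theorem \ref{Morse}.}
{\it Let $(M,\omega)$ be a closed symplectic manifold, $L\subset M$ a closed relatively spin Lagrangian submanifold, and $f$ any Morse function on $L$. There is a gapped filtered $A_\infty$-structure on $CM^\bullet(f)\otimes\Lambda_{0,nov}$, with $\ov\fm_1$ the Morse differential, which is homotopy equivalent to the filtered $A_\infty$-algebra $C(L)$ of \cite{FOOO}.}

\smallskip

From \cite{FOOO} and \cite{Can} the proof takes only definitions and the algebra $C(L)$ named in the statement.

\section{Filtered $A_{\infty}$-algebras, homotopies}

This section fixes notation and proves two standard formal lemmas. The ground ring $R$ is any commutative ring with unit. Complexes are $\Z$-graded and may be unbounded. Signs follow the Koszul rule for the shifted degree $\deg'=\deg-1$.

\smallskip
\noindent
{\bf 2.1) Gapped maps and the bar complex.}

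For a graded $R$-module $\ov V$, let $V$ be the module of series $\sum_i v_iT^{\lambda_i}e^{n_i}$ with $v_i\in\ov V$, $n_i\in\Z$, $\lambda_i\ge0$ and $\lambda_i\to\infty$. Here $\deg T=0$ and $\deg e=2$. For $\ov V=R$ this is the Novikov ring $\Lambda_{0,nov}$. Tensor products of such modules are completed $T$-adically.

Fix a submonoid $G\subset\R_{\ge0}\times2\Z$ which has finitely many elements $(\lambda,\mu)$ with $\lambda\le c$ for each $c$, and in which only $(0,0)$ has $\lambda=0$. A map $u:V\to V'$ is {\it gapped} if
\[
u=\sum_{(\lambda,\mu)\in G}T^\lambda e^{\mu/2}u_{(\lambda,\mu)}
\]
with $R$-linear maps $u_{(\lambda,\mu)}:\ov V\to\ov V{}'$. All maps below are gapped. We write $\ov u=u_{(0,0)}$. There is $\varepsilon>0$, depending only on $G$, such that $u\equiv\ov u \bmod T^\varepsilon$.

The bar complex $BC$ is the module of series with coefficients in $\bigoplus_{k\ge0}\ov C[1]^{\otimes k}$. Let $\pr:BC\to C[1]$ be the projection to words of length one. Let $\Delta_n$ be the sum of all ways to cut a word into $n$ possibly empty pieces. Thus $\Delta=\Delta_2$ is the coproduct and $\Delta_0$ is the counit.

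A {\it formal map} from $C$ to $C'$ is a map $\ff:BC\to C'[1]$ of degree $0$ with $\ov\ff(1)=0$. Its {\it linear part} is the restriction of $\ov\ff$ to words of length one. It defines the coalgebra map $\wh\ff=\sum_{n\ge0}\ff^{\otimes n}\Delta_n:BC\to BC'$, and formal maps are composed by $\fg\circ\ff=\fg\,\wh\ff$. Juxtaposition always denotes ordinary composition. A linear map $u:\ov C\to\ov C{}'$ of degree $0$ is regarded as the formal map $u\,\pr$.

An {\it $(\ff,\fg)$-coderivation} is a map $S:BC\to BC'$ with $\Delta S=(\wh\ff\otimes S+S\otimes\wh\fg)\Delta$. The projection to words of length $n$ equals $\pr^{\otimes n}\Delta_n$. Hence a coalgebra map or an $(\ff,\fg)$-coderivation is determined by its composite with $\pr$. The $(\ff,\fg)$-coderivation with $\pr\,S=\fb$ is
\begin{equation}\label{coder}
S=(\wh\ff\otimes\fb\otimes\wh\fg)\Delta_3,
\end{equation}
where the three outputs are concatenated.

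\smallskip
\noindent
{\bf 2.2) Algebras and changes of coordinates.}

A {\it filtered $A_\infty$-structure} on $C$ is a map $\fm=\{\fm_k\}_{k\ge0}:BC\to C[1]$ of degree $1$ with $\ov\fm(1)=0$, whose $(\id,\id)$-coderivation $D$ satisfies $D^2=0$, or equivalently $\fm D=0$. Then $d=\ov\fm_1$ is a differential on $\ov C$. We put
\[
\fm^+=\fm-d\,\pr .
\]
So $\fm^+$ consists of $\fm_0$, the terms of $\fm_1$ of positive energy, and all $\fm_k$ with $k\ge2$. A {\it homomorphism} $(C,\fm)\to(C',\fm')$ is a formal map $\ff$ with $D'\wh\ff=\wh\ff D$, or equivalently $\fm'\wh\ff=\ff D$. If $\ov H$ is a graded direct summand of $\ov C$ and $\fm(BH)\subset H[1]$, then $\fm$ restricts to a structure on $H$ and the inclusion is a homomorphism. We then call $H$ a {\it subalgebra}.

\begin{lem}\label{inverse}
A formal map $\phi$ from $C$ to $C$ with linear part $\id$ has an inverse formal map, also with linear part $\id$. If $\fm$ is a filtered $A_\infty$-structure on $C$, so is $\fn=\phi D\wh\phi^{-1}$. It has the same differential $d$, and $\phi:(C,\fm)\to(C,\fn)$ is an isomorphism.
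\end{lem}

\begin{proof}
Put $N=1-\wh\phi$. The map $\ov N$ kills words of length at most one and shortens all others. Modulo $T^\varepsilon$, an element $x\in BC$ is a finite combination of words, so some power of $N$ sends it into $T^\varepsilon BC$. Repeating this gives $N^nx\to0$. Hence $\sum_{n\ge0}N^n$ is inverse to $\wh\phi$. It is gapped because $G$ is a monoid, and it is a coalgebra map because $\wh\phi$ is. The conjugate $\wh\phi D\wh\phi^{-1}$ is therefore a coderivation of square zero. Modulo $T^\varepsilon$, both $\wh\phi$ and $\wh\phi^{-1}$ fix the words of length at most one, which gives the remaining assertions.
\end{proof}

\smallskip
\noindent
{\bf 2.3) Homotopies.}

Let $I$ be the differential graded algebra of simplicial cochains on $[0,1]$. It has a basis $a_0,t,a_1$ of degrees $0,1,0$, and $\delta a_0=t=-\delta a_1$. The nonzero products of basis elements are $a_i^2=a_i$ and $a_0t=t=ta_1$. Put $C^{[0,1]}[1]=I\otimes C[1]$, and write $(x,y,z)$ for $a_0\otimes x+t\otimes y+a_1\otimes z$. Define
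\[
\mathfrak M_k(c_1\otimes x_1,\dots,c_k\otimes x_k)=\pm\, c_1\cdots c_k\otimes\fm_k(x_1,\dots,x_k)
\]
with the Koszul sign, adding the term $\delta c_1\otimes x_1$ when $k=1$. The empty product is the unit $a_0+a_1$. This is the usual tensor product structure. In its $A_\infty$-relation, the terms without $\delta$ cancel by associativity and $\fm D=0$, those with one $\delta$ cancel by the Leibniz rule, and $\delta^2=0$. Its differential is
\begin{equation}\label{pathd}
d(x,y,z)=(dx,\ x-z-dy,\ dz).
\end{equation}
After $y$ is multiplied by $(-1)^{\deg'y}$, this is the model of $[0,1]\times C$ written out in \cite[\S2.4]{Can}. The homotopies of the next definition are thus homotopies in the sense of \cite{FOOO}, \cite{Can}.

\begin{defn}
For homomorphisms $\ff,\fg:C\to C'$ we write $\ff\simeq\fg$ if there is a homomorphism $C\to(C')^{[0,1]}$ of the form $(\ff,\fb,\fg)$. We call $\ff$ a {\it homotopy equivalence} if $\id\simeq\ff'\circ\ff$ and $\id\simeq\ff\circ\ff'$ for some homomorphism $\ff':C'\to C$.
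\end{defn}

Compare the coefficients of $a_0$, $a_1$ and $t$ in the homomorphism equation. One sees that a formal map $(\ff,\fb,\fg)$ is a homomorphism if and only if $\ff$ and $\fg$ are homomorphisms and
\begin{equation}\label{htpy}
\ff-\fg=\fm'S+\fb D,
\end{equation}
where $S$ is given by (\ref{coder}).

\begin{lem}\label{compose}
If $\ff\simeq\fg$, then $\mathfrak u\circ\ff\circ\mathfrak v\simeq\mathfrak u\circ\fg\circ\mathfrak v$ for all homomorphisms $\mathfrak u,\mathfrak v$ for which the composites are defined.
\end{lem}

\begin{proof}
Both $\wh\ff-\wh\fg$ and $D'S+SD$ are $(\ff,\fg)$-coderivations. So (\ref{htpy}) is equivalent to $\wh\ff-\wh\fg=D'S+SD$. Multiply by $\wh{\mathfrak u}$ on the left and by $\wh{\mathfrak v}$ on the right. The result is the same equation for the $(\mathfrak u\circ\ff\circ\mathfrak v,\mathfrak u\circ\fg\circ\mathfrak v)$-coderivation $\wh{\mathfrak u}S\wh{\mathfrak v}$.
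\end{proof}

No other property of $\simeq$ will be used, not even transitivity.

\section{The Kuranishi map and canonical models}

In this section we prove the following transfer theorem over any ring $R$.

\begin{thm}\label{transfer}
Let $(C,\fm)$ be a filtered $A_\infty$-algebra, $\ov W$ a cochain complex and $j:\ov W\to\ov C$ a cochain homotopy equivalence. Then $W$ has a filtered $A_\infty$-structure with the given differential, and there is a homotopy equivalence $W\to C$ with linear part $j$.
\end{thm}

If $R$ is a field, we may take for $\ov W$ the cohomology of $\ov C$ with zero differential. This gives the canonical model.

By a {\it contraction} of $\ov C$ onto $\ov H$ we mean a projection $\Pi:\ov C\to\ov C$ with image $\ov H$ and a map $h:\ov C\to\ov C$ of degree $-1$ such that
\begin{equation}\label{contr}
1-\Pi=dh+hd.
\end{equation}
Then $\Pi$ commutes with $d$, so $\ov H$ is a subcomplex. We denote its inclusion by $\iota$. Steps 1 and 2 treat contractions, and Step 3 reduces the theorem to that case.

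\smallskip\noindent
{\bf Step 1.} \ \ The change of coordinates.

\begin{lem}\label{key}
Let $(C,\fm)$ be a filtered $A_\infty$-algebra and $(\Pi,h)$ a contraction of $\ov C$ onto $\ov H$. Put
\[
\phi=\pr+h\fm^+,
\]
and let $\phi:(C,\fm)\to(C,\fn)$ be the isomorphism of Lemma \ref{inverse}. Then
\[
\fn^+=\Pi\,\fm^+\wh\phi^{-1}.
\]
In particular, $\fn^+$ takes its values in $H[1]$, and $H$ is a subalgebra of $(C,\fn)$.
\end{lem}

\begin{proof}
Since $\ov{\fm^+}$ vanishes on words of length at most one, $\phi$ is a formal map with linear part $\id$. From $\fm D=0$, $\pr\,D=\fm$ and $d^2=0$ we get $\fm^+D=-d\fm=-d\fm^+$. Therefore
\[
\fn^+\wh\phi=\phi D-d\phi=\fm^++h\fm^+D-dh\fm^+=(1-hd-dh)\fm^+=\Pi\fm^+. \qedhere
\]
\end{proof}

\smallskip\noindent
{\bf Step 2.} \ \ The same change of coordinates on $C^{[0,1]}$.

\begin{lem}\label{retract}
Let $(C,\fm)$ be a filtered $A_\infty$-algebra and $(\Pi,h)$ a contraction of $\ov C$ onto $\ov H$. Suppose that $\fm^+$ takes its values in $H[1]$. Then there is a homomorphism $p$ from $C$ to its subalgebra $H$, with linear part $\Pi$, such that $p\circ\iota=\id$ and $\id\simeq\iota\circ p$.
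\end{lem}

\begin{proof}
Replacing $h$ by $h(1-\Pi)$ preserves (\ref{contr}). So we may assume that $h$ vanishes on $\ov H$, and then $h\fm^+=0$. On $\ov C{}^{[0,1]}$ define
\[
\wt\Pi(x,y,z)=(x,\,hx,\,\Pi x),\qquad \wt h(x,y,z)=(0,\,0,\,hx-y).
\]
By (\ref{pathd}) and (\ref{contr}),
\begin{align*}
(d\wt h+\wt hd)(x,y,z)&=(0,\ y-hx,\ dhx-dy)+(0,\ 0,\ hdx-x+z+dy)\\
&=(0,\ y-hx,\ z-\Pi x)=(1-\wt\Pi)(x,y,z).
\end{align*}
Thus $(\wt\Pi,\wt h)$ is a contraction onto the copy of $\ov C$ embedded by $\sigma(x)=(x,hx,\Pi x)$.

Apply Lemma \ref{key} to this contraction, with $\wt\phi=\pr+\wt h\,\mathfrak M^+$. In the new coordinates $\sigma(C)$ is a subalgebra. We obtain a structure $\fm''$ on $C$ and a homomorphism
\[
\mathfrak F=\wt\phi^{-1}\circ\sigma:(C,\fm'')\to(C^{[0,1]},\mathfrak M).
\]
The equation $\wt\phi\circ\mathfrak F=\sigma$ reads $\mathfrak F+\wt h\,\mathfrak M^+\wh{\mathfrak F}=\sigma\,\pr$. The first two components of $\wt h$ are zero, so
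\[
\mathfrak F=(\pr,\ h\,\pr,\ \fg)
\]
for some $\fg$. The first component shows that the identity is a homomorphism $(C,\fm'')\to(C,\fm)$, that is, $\fm''=\fm$. Hence $\fg$ is an endomorphism of $(C,\fm)$ and $\id\simeq\fg$.

Now use (\ref{htpy}), with $S=(1\otimes h\,\pr\otimes\wh\fg)\Delta_3$. Since $\pr\,S=h\,\pr$ and $h\fm^+=0$, it gives
\[
\fg=\pr-\fm S-h\fm=(1-dh-hd)\,\pr-\fm^+S=\Pi\,\pr-\fm^+S.
\]
The right hand side takes its values in $H[1]$, so $\fg=\iota\circ p$ for a homomorphism $p:C\to H$. Each term of $S$ applies $h$ to a letter of the input. So $S$ vanishes on $BH$, and $p\circ\iota=\id$. Finally, for $x\in\ov C[1]$ the word $\ov Sx=hx$ has length one and is killed by $\ov{\fm^+}$. So the linear part of $p$ is $\Pi$.
\end{proof}

The two lemmas together give the following.

\begin{prop}\label{reduction}
Let $(C,\fm)$ be any filtered $A_\infty$-algebra and $(\Pi,h)$ a contraction of $\ov C$ onto $\ov H$. There are a filtered $A_\infty$-structure $\fm'$ on $H$ with differential $d|_{\ov H}$, and homomorphisms $\fri:H\to C$ and $\fp:C\to H$ with linear parts $\iota$ and $\Pi$, such that $\fp\circ\fri=\id$ and $\id\simeq\fri\circ\fp$.
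\end{prop}

\begin{proof}
Take $\phi$ and $\fn$ from Lemma \ref{key}, and let $\fm'$ be the restriction of $\fn$ to $BH$. Lemma \ref{retract} applies to $(C,\fn)$ and gives $p$. Put $\fri=\phi^{-1}\circ\iota$ and $\fp=p\circ\phi$. Then $\fp\circ\fri=\id$, and $\id=\phi^{-1}\circ\phi\simeq\fri\circ\fp$ by Lemma \ref{compose}.
\end{proof}

\smallskip\noindent
{\bf Step 3.} \ \ General case.

\begin{proof}[Proof of Theorem \ref{transfer}]
We use the familiar fact that homotopy equivalent complexes are deformation retracts of a common complex. Put
\[
\ov A=\ov C\oplus\ov W\oplus\ov W[1],\qquad d(x,u,v)=(dx,\ du+v,\ -dv).
\]
The projection $\rho$ to the first summand and the map $(x,u,v)\mapsto(0,0,u)$ form a contraction of $\ov A$ onto $\ov C$.

Choose a cochain map $q:\ov C\to\ov W$ and a homotopy $\kappa$ with $1-qj=d\kappa+\kappa d$. Then
\[
s(w)=(jw,w,0),\qquad r(x,u,v)=qx+(1-qj)u+\kappa v
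\]
are cochain maps with $rs=1$. As $\rho s=j$, the map $s$ is a cochain homotopy equivalence, so its left inverse $r$ is a homotopy inverse. Thus the projection $sr$ is homotopic to $1$, and we have a contraction of $\ov A$ onto $s(\ov W)\cong\ov W$.

Give $A$ the structure $d\,\pr+\fm^+\wh\rho$. It is the direct product of $(C,\fm)$ and the complex $\ker\rho$, whose only operation is $d$. Lemma \ref{retract}, for the first contraction, gives $\iota:C\to A$ and $p:A\to C$. Proposition \ref{reduction}, for the second, gives a structure on $W$ and homomorphisms $\fri:W\to A$ and $\fp:A\to W$. By Lemma \ref{compose},
\[
\id_W=\fp\circ\fri\simeq(\fp\circ\iota)\circ(p\circ\fri),\qquad
\id_C=p\circ\iota\simeq(p\circ\fri)\circ(\fp\circ\iota).
\]
So $p\circ\fri:W\to C$ is a homotopy equivalence. Its linear part is $\rho s=j$.
\end{proof}

\begin{rem}\label{trees}
Proposition \ref{reduction} produces exactly the operations of \cite[\S3]{Can}. Indeed, the equation $\phi\circ\fri=\iota$ and Lemma \ref{key} say that
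\[
\fri=\iota\,\pr-h\,\fm^+\,\wh\fri,\qquad \fm'=d\,\pr+\Pi\,\fm^+\,\wh\fri .
\]
The sums over decorated trees defined there, with $-h$ as the homotopy operator, satisfy the same two equations, as one sees by removing the vertex adjacent to the root. The solution is unique because $\phi$ is invertible.
\end{rem}

\section{The filtered $A_{\infty}$-algebra of a Lagrangian submanifold}

From now on $R=\Q$. Let $L$ be a closed embedded Lagrangian submanifold of dimension $n$ in a closed symplectic manifold $(M,\omega)$, and fix a relative spin structure on it. The algebra to which the main theorem refers is provided by the following result.

\begin{thm}[Theorem 3.5.11 in \cite{FOOO}; see also \S4 of \cite{Can}]\label{CL}
Grade the smooth singular chains of $L$ by codimension. There are a countably generated subcomplex $\ov C(L)$ with
\[
H^k(\ov C(L))\cong H_{n-k}(L;\Q)\quad\text{for all }k,
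\]
and a gapped filtered $A_\infty$-structure on the completion $C(L)$ of $\ov C(L)\otimes\Lambda_{0,nov}$, whose differential $\ov\fm_1$ is the boundary operator up to sign.
\end{thm}

The operations come from moduli spaces of bordered stable maps. They depend on an almost complex structure, on the chains, and on perturbations. We fix any one outcome of this construction, together with its monoid $G$. These choices need not be related to the Morse function, so we do not need to know that the homotopy type of $C(L)$ is independent of them.

\section{Transfer to Morse complexes}

Let $f$ be a Morse function on $L$, equipped with a Morse--Smale gradient-like vector field. Let $CM^k(f)$ be the $\Q$-vector space spanned by the critical points of index $n-k$, with the Morse boundary operator as differential. The Morse homology theorem \cite{Sch} states that
\begin{equation}\label{MH}
H^k(CM^\bullet(f))\cong H_{n-k}(L;\Q).
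\end{equation}
For the functions used in \cite{Can}, $CM^\bullet(f)$ is the simplicial chain complex of a triangulation, and (\ref{MH}) is the agreement of simplicial and singular homology.

\begin{thm}\label{Morse}
Let $(M,\omega)$ be a closed symplectic manifold, $L\subset M$ a closed relatively spin Lagrangian submanifold, and $f$ any Morse function on $L$. There is a gapped filtered $A_\infty$-structure on $CM^\bullet(f)\otimes\Lambda_{0,nov}$, with $\ov\fm_1$ the Morse differential, which is homotopy equivalent to the filtered $A_\infty$-algebra $C(L)$ of \cite{FOOO}.
\end{thm}

\begin{proof}
In a complex of vector spaces, choose a complement $H$ to the coboundaries in the cocycles, and a complement $U$ to the cocycles. The complex is then the direct sum of $H$ and the contractible complex $U\oplus dU$. So it is homotopy equivalent to its cohomology. By Theorem \ref{CL} and (\ref{MH}), there is therefore a cochain homotopy equivalence $j:CM^\bullet(f)\to\ov C(L)$. Apply Theorem \ref{transfer} with $\ov W=CM^\bullet(f)$. Since $\ov W$ is finite dimensional, $W=CM^\bullet(f)\otimes\Lambda_{0,nov}$.
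\end{proof}

\begin{rem}
Inverting $T$ gives the statement over $\Lambda_{nov}$. The proof also works over $\Z$ whenever the algebra of Theorem \ref{CL} is defined over $\Z$, because complexes of free abelian groups with isomorphic cohomology are homotopy equivalent \cite[Chapter II, \S4]{Do}.
\end{rem}

\begin{rem}
Any quasi-isomorphism $CM^\bullet(f)\to\ov C(L)$ can serve as $j$, for instance the inclusion of the simplicial chains when $\ov C(L)$ contains them. After proving their theorem, the authors of \cite{Can} interpret the operations as counts of holomorphic discs joined by gradient lines. That interpretation depends on a contraction built from the gradient flow. It is not part of the theorem, and we do not reprove it. By Remark \ref{trees}, Proposition \ref{reduction} applied to their contraction returns their operations.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CL} J. Chuang and A. Lazarev, On the perturbation algebra, arXiv:1703.05296.

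\bibitem{KW} N. de Kleijn and F. Wierstra, Lie theory for complete curved $A_\infty$-algebras, arXiv:1809.07743.

\bibitem{Do} A. Dold, Lectures on algebraic topology, Springer, 1972.

\bibitem{Fu} K. Fukaya, Deformation theory, homological algebra and mirror symmetry, Geometry and physics of branes (Como, 2001), IOP, Bristol, 2003, 121--209.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Lagrangian intersection Floer theory: anomaly and obstruction, I, II, AMS/IP Studies in Adv. Math. {\bf 46}, Amer. Math. Soc., 2009.

\bibitem{Can} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Canonical models of filtered $A_\infty$-algebras and Morse complexes, arXiv:0812.1963.

\bibitem{Ge1} E. Getzler, Lie theory for nilpotent $L_\infty$-algebras, Ann. of Math. 170 (2009), 271--301.

\bibitem{Ge2} E. Getzler, Maurer--Cartan elements and homotopical perturbation theory, arXiv:1802.06736.

\bibitem{GLS} V. K. A. M. Gugenheim, L. A. Lambe and J. D. Stasheff, Perturbation theory in differential homological algebra II, Illinois J. Math. 35 (1991), 357--373.

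\bibitem{HK} J. Huebschmann and T. Kadeishvili, Small models for chain algebras, Math. Z. 207 (1991), 245--280.

\bibitem{Ji} S. Jiang, Homotopy theory for curved $L_\infty$ spaces, arXiv:2606.23965.

\bibitem{Kad} T. V. Kadeishvili, The algebraic structure in the homology of an $A(\infty)$-algebra, Soobshch. Akad. Nauk Gruzin. SSR 108 (1982), 249--252.

\bibitem{KS} M. Kontsevich and Y. Soibelman, Homological mirror symmetry and torus fibrations, Symplectic geometry and mirror symmetry, World Scientific, 2001, 203--263.

\bibitem{Kop} J. Kop\v{r}iva, On the homotopy transfer of $A_\infty$ structures, Arch. Math. (Brno) 53 (2017), 267--312.

\bibitem{Ku} M. Kuranishi, On the locally complete families of complex analytic structures, Ann. of Math. 75 (1962), 536--577.

\bibitem{LH} K. Lef\`evre-Hasegawa, Sur les $A_\infty$-cat\'egories, thesis, Universit\'e Paris 7, 2003, arXiv:math/0310337.

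\bibitem{Ma1} M. Markl, Transferring $A_\infty$ (strongly homotopy associative) structures, Rend. Circ. Mat. Palermo (2) Suppl. 79 (2006), 139--151.

\bibitem{Ma2} M. Markl, Transfers of $A_\infty$- and other homotopy structures as Grothendieck bifibrations, arXiv:2403.17526.

\bibitem{MR} A. Milham and C. L. Rogers, On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary characteristic, arXiv:2205.13099.

\bibitem{Pe} D. Petersen, A closer look at Kadeishvili's theorem, Higher Structures 4(2) (2020), 211--221.

\bibitem{Ro} C. L. Rogers, Complete $L_\infty$-algebras and their homotopy theory, arXiv:2008.01706.

\bibitem{Sch} M. Schwarz, Morse homology, Progress in Math. {\bf 111}, Birkh\"auser, 1993.

\end{thebibliography}
\end{document}
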